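\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{{\bf E}}
\newcommand{\RR}{{\bf R}}
\newcommand{\eps}{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Exact Tails and Singularities of\\ the Limiting Quicksort Density Function\\}
\vspace{4ex}
{\sl ABSTRACT}
\end{center}

\begin{small}
We find the asymptotic behavior, to within a factor $1+o(1)$, of the limiting
{\tt Quicksort} density~$f$ and of each of its derivatives at both $+\infty$ and
$-\infty$. The right tail is the one predicted by Knessl and Szpankowski. The left
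tail is not: its exponent carries a nonconstant periodic factor. We also prove
that~$f$ is not entire. It is holomorphic in the strip whose half-width is the
exponential decay rate of the characteristic function, and it has infinitely many
singularities on each edge of that strip.
\smallskip\par\noindent
{\em AMS subject classifications.\/} Primary 68W40; secondary 60E10, 60F10, 34K25.
\smallskip\par\noindent
{\em Key words and phrases.\/} {\tt Quicksort}, density, tail asymptotics, periodic
fluctuation, analytic continuation, delay differential equation.
\smallskip\par\noindent
\end{small}

\section{Introduction and summary}

Hoare's algorithm {\tt Quicksort}~\cite{Hoare} compares a randomly chosen entry of an
array with all the others, and then sorts the smaller entries and the larger entries
recursively. Let $X_n$ be the number of comparisons made on $n$ distinct entries.
R\'egnier~\cite{Reg} and R\"osler~\cite{Ros} showed that $(X_n-\EE X_n)/n$ has a limit~$Y$
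in distribution. By~\cite{Ros}, $\EE Y=0$, and the moment generating function (mgf)
$\psi(z):=\EE e^{zY}$ is entire and satisfies
\begin{equation}\label{fix}
\psi(z)=\int_0^1\psi(uz)\,\psi((1-u)z)\,e^{zg(u)}\,du,
\end{equation}
where $g(u):=2u\ln u+2(1-u)\ln(1-u)+1$. We write $\phi(t):=\psi(it)$ for the
characteristic function and $F$ for the distribution function. Fill and
Janson~\cite{FJ} proved that $Y$ has a positive $C^\infty$ density~$f$, all of whose
derivatives decay faster than any power.

Both the smoothness and the decay have since been improved. Zacharovas~\cite{Z} showed
that $\phi$ decays exponentially, so that $f$ is holomorphic in some strip about the
real axis. To describe what is known about the tails, put
\[
\ell:=2\ln2-1,\qquad \alpha:=\frac{\ell}{\ln 2},\qquad \kappa:=\ell+2\gamma,\qquad
J(z):=\int_1^z\frac{2e^s}{s}\,ds,
\]
where $\gamma$ is Euler's constant, and for large $x$ define $w=w(x)>1$ by $2e^w/w=x$.
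Building on Janson's bounds~\cite{J} for~$F$, Fill and Hung~\cite{FH1,FH2} proved that,
as $x\to\infty$,
\begin{gather}
e^{-x\ln x-x\ln\ln x+O(x)}\le f(x)\le e^{-xw+J(w)+O(\sqrt{x\ln x})},\notag\\
\exp\bigl[-e^{x/\alpha+\ln\ln x+O(1)}\bigr]\le f(-x)\le\exp\bigl[-e^{x/\alpha+O(1)}\bigr],
\label{oldleft}
\end{gather}
with similar bounds for tail suprema of $|f^{(k)}|$. They asked whether the term
$\ln\ln x$ in \eqref{oldleft} can be removed, and they noted that even the eventual signs
of the derivatives were unknown. Much sharper formulas had been derived nonrigorously by
Knessl and Szpankowski~\cite{KS}.

Our main result, Theorem~\ref{T:main}, is that for every $k\ge0$, as $x\to\infty$,
\begin{align}
f^{(k)}(x)&\sim(-w)^k\,\frac{C_+}{w\sqrt{2\pi x}}\,
 \exp\bigl[-xw+J(w)-w^2-\kappa w\bigr],\label{right}\\
f^{(k)}(-x)&\sim\frac2\pi\,I'(x)^k\sqrt{I'(x)\bigl(2I''(x)-I'(x)\bigr)}\;e^{-I(x)}.
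\label{left}
\end{align}
Here $C_+$ is a positive constant and $I(x)=e^{x/\alpha}Q(x)$, where $Q$ is a positive,
real-analytic, \emph{nonconstant} function of period~$\ell$. As for smoothness, we show in
Theorem~\ref{T:strip} that $f$ is not entire, and that the half-width of its largest
strip of holomorphy is the exponential decay rate of~$\phi$.

The tails are obtained by exponential tilting and Fourier inversion.
Section~\ref{S:chf} supplies bounds on characteristic functions, and
Sections~\ref{S:right} and~\ref{S:left} find the asymptotics of~$\psi$ in the two
directions. These are carried over to~$f$ in Section~\ref{S:density}.
Section~\ref{S:sing} treats the singularities.

\begin{remark}
(a) Formula \eqref{right} with $k=0$ is the prediction of~\cite{KS}, in the corrected form
recorded in \cite[Section~1]{FH2}. Formula \eqref{left} answers the question of Fill and
Hung affirmatively. It also refutes the prediction of~\cite{KS} that
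$e^{-x/\alpha}\ln f(-x)$ converges. That prediction rests on their assumption~(59), singled
out as unproven in \cite[Remark~1.1(c)]{FJ}, which implies that
$t^{-1}\ln\psi(-t)-\alpha\ln t$ converges. By Theorem~\ref{T:left}, the assumption is false.

(b) Several ideas are borrowed. Equation \eqref{delay} is, up to a rotation, the one used
in~\cite{Z}. Arguments by first failure appear in \cite{J,FH2}. Tilting is classical; see
\cite{II} for a recent application to the related Dickman laws. Periodic factors like~$Q$
are familiar from branching processes~\cite{BB}. Lemma~\ref{L:nonconst} was suggested by
the linear theory of Kato and McLeod~\cite{KM}, and the splitting in
Section~\ref{S:sing} by Ostrowski's theory of overconvergence.

(c) Some questions remain open. We have no closed form for $C_+$, for $Q$, or for the
width of the strip. We do not prove that \emph{every} point on the edge of the strip is
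singular. The unimodality and log-concavity asked about in~\cite{FJ} are obtained only
outside a bounded interval (Corollary~\ref{C:main}).
\end{remark}

Throughout, $c$ and $C$ are positive constants that may change from line to line, and
$a\asymp b$ means $cb\le a\le Cb$.

\section{Bounds on the limiting Quicksort characteristic function}\label{S:chf}

Put $\rho(z):=|\psi(z)|/\psi(\Re z)\le1$. Thus $\tau\mapsto\rho(t+i\tau)$ is the modulus of
the characteristic function of the \emph{tilted} density $e^{tx}f(x)/\psi(t)$.

\begin{theorem}\label{T:chf}
For all real $\tau$,
\begin{align}
|\phi(\tau)|&\le Ce^{-c|\tau|};\label{expdecay}\\
\rho(-t+i\tau)&\le\exp\bigl[-c\min(\tau^2/t,\,t)\bigr],&&t\ge1;\label{leftdom}\\
|\psi(t+i\tau)|&\le C\psi(2t)^{1/2}e^{-c|\tau|},&&t\in\RR.\label{far}
\end{align}
\end{theorem}

The bound \eqref{expdecay} is the theorem of~\cite{Z}; a short proof comes out of our
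proof of~\eqref{leftdom}. We use two lemmas. Define $H(t):=\psi(-t)e^{-2t\ln t}$ for $t>0$,
and $H(0):=1$. Then \eqref{fix} becomes
\begin{equation}\label{Heq}
te^tH(t)=\int_0^tH(a)H(t-a)\,da.
\end{equation}

\begin{lemma}\label{L:lc}
We have $-2/t\le(\ln H)''(t)<0$ for all $t>0$.
\end{lemma}

\begin{proof}
Since $(\ln H)''(t)=(\ln\psi)''(-t)-2/t$, the lower bound holds always and the upper bound
holds for small~$t$. Suppose that $t$ is the first zero of $(\ln H)''$, so that
$\lambda:=H'/H$ is strictly decreasing on $(0,t]$. Let $G(t)$ be the right side of
\eqref{Heq}, let $b:=H(t/2)^2$, and let $\mu(da):=2H(a)H(t-a)\,da$ on $(0,t/2)$. The total
mass of $\mu$ is $G=G(t)$, and $G<tb$. Differentiate
$G(t)=2\int_0^{t/2}H(a)H(t-a)\,da$ and integrate by parts, noting that
$H'(a)=O(|\ln a|)$ near~$0$. This gives
\begin{gather*}
\int\lambda(t-a)\,d\mu=G'-b,\qquad \int\lambda(a)\,d\mu=G'+b-2H(t),\\
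G''=2H(t)\lambda(t)+\int\lambda(a)\lambda(t-a)\,d\mu .
\end{gather*}
As $\lambda(t-a)$ increases with $a$, we have $G\lambda(t)\le G'-b$. As $\lambda(a)$
decreases, Chebyshev's integral inequality applies to the last integral. Hence
\[
GG''\le2H(t)(G'-b)+(G'-b)\bigl(G'+b-2H(t)\bigr)=G'^2-b^2,
\]
and so $(\ln G)''(t)\le-b^2/G^2<-t^{-2}$. But $(\ln H)''=(\ln G)''+t^{-2}$ by \eqref{Heq},
a contradiction.
\end{proof}

\begin{lemma}\label{L:ind}
Let $r:(0,\infty)\to[0,1]$ be continuous. Suppose that for each $t>8$ there is a random
variable $\xi\in(0,t)$ with $r(t)\le\EE\,r(\xi)r(t-\xi)$ and
${\bf P}(\min(\xi,t-\xi)<1)\le1/4$. If $0<\eps\le1$ and $r<e^{-9\eps}$ on $[1,8]$, then
$r(t)<e^{-\eps(t+1)}$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Let $t>8$ be the first point of failure. The product $r(\xi)r(t-\xi)$ is at most
$e^{-\eps(t+2)}$ if both arguments are at least~$1$, and at most $e^{-\eps t}$ otherwise.
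Thus
\[
r(t)\le e^{-\eps(t+1)}\bigl(\tfrac34e^{-\eps}+\tfrac14e^{\eps}\bigr)<e^{-\eps(t+1)},
\]
because $1<e^\eps<3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:chf}]
For \eqref{expdecay}, apply Lemma~\ref{L:ind} with $r=|\phi|$ and $\xi$ uniform.

For \eqref{leftdom}, fix $\omega\ne0$ and let $r(t):=\rho(-t+it\omega)$. By \eqref{fix},
$r(t)\le\EE\,r(\xi)r(t-\xi)$, where $\xi$ has density proportional to $H(a)H(t-a)$ on
$(0,t)$. By Lemma~\ref{L:lc} this density is symmetric and unimodal, so
${\bf P}(\min(\xi,t-\xi)<1)\le2/t$. For $1\le t\le8$ the densities $e^{-tx}f(x)/\psi(-t)$
are at least some $c_0>0$ on $[0,1]$, whence
\[
r(t)\le1-c_0+c_0\Bigl|\int_0^1e^{it\omega x}\,dx\Bigr|\le\exp[-c\min(\omega^2,1)].
\]
So Lemma~\ref{L:ind} applies with $\eps$ a constant multiple of $\min(\omega^2,1)$.

For \eqref{far} we may assume $t\ne0$ and $\tau\ge0$. With $c$ as in \eqref{expdecay}, the
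function $\psi(z)\exp[-ic(z-z^2/(4t))]$ has modulus
$|\psi(z)|\exp[c\Im z\,(1-\Re z/(2t))]$. It is bounded by $C$ on $\Re z=0$ and by $\psi(2t)$
on $\Re z=2t$, and it grows at most exponentially in between. Now use the three-lines
theorem.
\end{proof}

\section{The moment generating function on the right}\label{S:right}

In this section $z=t+i\tau$ and $\nu(z):=J'(z)=2e^z/z$.

\begin{theorem}\label{T:right}
There is a constant $0<C_+<\infty$ such that
\begin{equation}\label{psiright}
\psi(z)\sim C_+z^{-1}\exp\bigl[J(z)-z^2-\kappa z\bigr]
\end{equation}
as $t\to\infty$, uniformly for $|\tau|\le1/2$. Moreover, for large $t$,
\begin{equation}\label{rightdom}
\rho(z)\le Ce^{-c\nu(t)\tau^2}\ \text{ if }|\tau|\le\tfrac12,\qquad
\rho(z)\le\exp(-e^{t/3})\ \text{ if }|\tau|\ge\tfrac12.
\end{equation}
\end{theorem}

We begin by showing that \eqref{fix} is nearly linear. Let $A(z):=\psi(z)e^{2z\log z}$ for
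$t>0$, and $A(0):=1$. On the positive axis $A$ is log-convex, and, since $\EE Y=0$,
\begin{equation}\label{Asmall}
A'(a)=2\ln a+2+O\bigl(a(1+\ln^2a)\bigr),\qquad0<a\le1.
\end{equation}
Further,
\[
|A(z)|=\rho(z)A(t)e^{-D(z)},\qquad D(z):=2\int_0^{|\tau|}\arctan(y/t)\,dy\ge0.
\]
The function $D$ decreases in $t$. It is also subadditive, being $t$ times a convex
function of $\tau/t$.

Equation \eqref{fix} says that $ze^{-z}A(z)=\int_0^zA(\zeta)A(z-\zeta)\,d\zeta$. For $t>2$
we integrate along the polygon $0,\,1,\,z-1,\,z$ and get
\begin{equation}\label{Aeq}
ze^{-z}A(z)=2\int_0^1A(a)A(z-a)\,da+M(z),
\end{equation}
where $M$ is the contribution of the middle segment. It is holomorphic and positive for
real~$z$. By subadditivity of $D$ and log-convexity of~$A$,
\begin{equation}\label{Mbd}
|M(z)|\le|z|\,A(1)A(t-1)e^{-D(z)}.
\end{equation}
Let $\lambda:=A'/A$. Log-convexity gives $A(t-a)\ge A(t)e^{-a\lambda(t)}$, so \eqref{Aeq}
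yields $te^{-t}\ge c\int_0^1e^{-a\lambda(t)}\,da$. Hence $\lambda(t)\ge c\nu(t)$ for
large~$t$, and
\begin{equation}\label{steep}
A(t-a)\le A(t)e^{-ca\nu(t)},\qquad0\le a\le1.
\end{equation}
Differentiating \eqref{Aeq} and integrating by parts, we obtain
\begin{equation}\label{Adiff}
A'(z)=\Bigl(\nu(z)+1-\frac1z\Bigr)A(z)+\nu(z)\int_0^1A'(a)A(z-a)\,da+N(z),
\end{equation}
with $N(z):=\nu(z)[\frac12M'(z)-A(1)A(z-1)]$. By \eqref{Mbd}, \eqref{steep}, and Cauchy's
estimate,
\begin{equation}\label{Nbd}
|N(z)|\le Ce^tA(t-\tfrac12)\qquad\text{for $|\tau|\le\tfrac12$ and large $t$.}
\end{equation}

\begin{lemma}\label{L:kernel}
Suppose that $B'/B=\nu+O(t)$ as $t\to\infty$ on a horizontal line with $|\tau|\le1/2$.
Then, for large $t$ and $0\le a\le1$, we have $|B(z-a)/B(z)|\le e^{-ca\nu(t)}$, and
\[
\nu(z)\int_0^1A'(a)\frac{B(z-a)}{B(z)}\,da=2-2\gamma-2\log\nu(z)+O(t^3e^{-t}).
\]
The estimates are uniform in $\tau$ if the hypothesis is.
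\end{lemma}

\begin{proof}
The first claim holds because $\Re\nu(z)\ge c\nu(t)$. Next, the logarithm of
$B(z-a)/B(z)$ is $-a\nu(z)+O(at+a^2\nu(t))$, so
\[
B(z-a)/B(z)=e^{-a\nu(z)}+O\bigl((at+a^2\nu(t))e^{-ca\nu(t)}\bigr).
\]
Insert this and \eqref{Asmall}, and use
$\nu\int_0^\infty(2\ln a+2)e^{-a\nu}\,da=2-2\gamma-2\log\nu$. The errors total
$O(t^2/\nu(t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:right}]
Let $\hat A(z):=z^{-1}\exp[J(z)-z^2-\kappa z+2z\log z]$ and $R:=A/\hat A$. The choice of
$\kappa$ makes
\begin{equation}\label{hatA}
\hat A'/\hat A=\nu+1-1/z+(2-2\gamma-2\log\nu).
\end{equation}
First let $z=t$ be real, and divide \eqref{Adiff} by $A(t)$. By \eqref{Asmall},
\eqref{steep}, and \eqref{Nbd}, we get $\lambda(t)=\nu(t)+O(t)$. We may therefore apply
Lemma~\ref{L:kernel} to $B=A$, and \eqref{Adiff} now gives $R'(t)/R(t)=O(t^3e^{-t})$. Thus
$R(t)$ tends to a limit $C_+\in(0,\infty)$.

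Next let $|\tau|\le1/2$. Since $J(z)\sim\nu(z)$, \eqref{Nbd} gives
\[
|N(z)/\hat A(z)|\le\exp\bigl[(e^{-1/2}-\cos\tfrac12+o(1))\,\nu(t)\bigr]\le e^{-c\nu(t)}.
\]
By \eqref{Adiff}, \eqref{hatA}, and Lemma~\ref{L:kernel} with $B=\hat A$,
\[
R'(z)=\nu(z)\int_0^1A'(a)\frac{\hat A(z-a)}{\hat A(z)}\bigl[R(z-a)-R(z)\bigr]da
+O(t^3e^{-t})R(z)+O(e^{-c\nu(t)}).
\]
Since $\nu(t)\int_0^1a|A'(a)|e^{-ca\nu(t)}\,da=O(t^2e^{-t})$, there is $t_0\ge10$ such that
\[
e^{t/2}|R'(z)|\le1+|R(z)|+\max_{0\le a\le1}|R'(z-a)|,\qquad t\ge t_0.
\]
Let $m(T)$ be the maximum of $e^{t/2}|R'(z)|$ over $t_0-1\le t\le T$, $|\tau|\le1/2$. For
$t_0\le t\le T$ we have $|R(z)|\le C+2e^{-t_0/2}m(T)$, so $m(T)\le C+4e^{-t_0/2}m(T)$. Hence
$m$ is bounded and $R'(z)=O(e^{-t/2})$. Integrating vertically from the real axis proves
\eqref{psiright}. The first bound in \eqref{rightdom} follows, since
\[
\Re J(z)-J(t)=-\int_0^{|\tau|}\Im\nu(t+iy)\,dy\le-c\nu(t)\tau^2 .
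\]

Finally let $|\tau|\ge1/2$. Take absolute values in \eqref{Aeq} and use $D(z-a)\ge D(z)$
to cancel the factor $e^{-D(z)}$. We have $2\int_0^1A(a)A(t-a)\,da\le te^{-t}A(t)$. Together
with \eqref{Mbd} and \eqref{steep}, this gives, for every $n\ge1$,
\[
\rho(z)\le\frac t{|z|}\max_{0\le a\le1/n}\rho(z-a)+Ce^te^{-c\nu(t)/n}.
\]
Here $t/|z|\le1-c/t^2$. Iterating $n$ times, we find
$\rho(z)\le e^{-cn/t^2}+Cne^te^{-c\nu(t)/n}$. Take $n=\lceil e^{2t/5}\rceil$.
\end{proof}

\section{The moment generating function on the left}\label{S:left}

\begin{theorem}\label{T:left}
There is a real-analytic function $\Lambda$ on $(0,\infty)$, with
\begin{equation}\label{scaling}
\Lambda(2t)=2\Lambda(t)+2\ell t\qquad\text{and}\qquad0<t\Lambda''(t)<2,
\end{equation}
such that
\begin{equation}\label{psileft}
\psi(-t)\sim\sqrt{\tfrac8\pi\,t\bigl(2-t\Lambda''(t)\bigr)}\;e^{\Lambda(t)}
\qquad\text{as }t\to\infty.
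\end{equation}
The function $\Lambda(t)/t-\alpha\ln t$, which is invariant under $t\mapsto2t$, is not
constant.
\end{theorem}

The proof is a series of lemmas about the transform
\[
\Phi(z):=\int_0^\infty H(t)e^{zt}\,dt
\]
and its logarithm $L:=\log\Phi$.

\begin{lemma}\label{L:crude}
The function $\Phi$ is entire and satisfies
\begin{equation}\label{delay}
\Phi'(z+1)=\Phi(z)^2.
\end{equation}
For large real $x$ we have $L(x)\asymp L'(x)\asymp2^x$ and $L''(x)\ge c2^x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:lc} and the log-convexity of $\psi$,
\[
e^{-t[g(u)-g(1/2)]}\le H(ut)H((1-u)t)/H(t/2)^2\le1.
\]
So \eqref{Heq} gives $ct^{-1/2}\le e^tH(t)/H(t/2)^2\le1$ for $t\ge1$. Thus
$t^{-1}\ln H(t)$ changes by $-1+O(t^{-1}\ln2t)$ when we pass from $t/2$ to~$t$, and
\begin{equation}\label{Hcrude}
\ln H(t)=-t\log_2t+O(t+1).
\end{equation}
It follows that $\Phi$ is entire and that $L(x)\asymp2^x$. Convexity of $L$ then gives
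$L'(x)\asymp2^x$. Equation \eqref{delay} is the transform of \eqref{Heq}.

Now $L''(x)$ is the variance of the density $p_x(t):=H(t)e^{xt}/\Phi(x)$. By
\eqref{Hcrude}, its mode $t_x$ is at least $c2^x$. By Lemma~\ref{L:lc},
$p_x(t_x+s)\ge p_x(t_x)e^{-s^2/t_x}$ for $s\ge0$, so $\max p_x\le Ct_x^{-1/2}$. A density
bounded by $b$ has variance at least $1/(12b^2)$, and the last claim follows.
\end{proof}

\begin{lemma}\label{L:zerofree}
The function $\Phi$ has no zeros in some half-strip $\Re z>C$, $|\Im z|<\delta$.
\end{lemma}

\begin{proof}
Fix $x\in[0,1]$. By compactness, it suffices to find a neighborhood of $x$ on which
$\Phi(\cdot+n)$ has no zeros for all large~$n$. Put $m_n:=L'(x+n)$. By \eqref{delay},
\[
2m_{n-1}/m_n=1+L''(x+n)/m_n^2.
\]
So $2^{-n}m_n$ decreases. Its limit is positive by Lemma~\ref{L:crude}, and therefore
$L''(x+n)/m_n^2\to0$. Thus $\Phi(x+n+\zeta/m_n)/\Phi(x+n)$ is the mgf of a variable with
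mean~$1$ and variance tending to~$0$. It is bounded by $e^{C|\zeta|}$ for
$|\zeta|\le m_n$, so it tends to $e^\zeta$ locally uniformly. Define
\[
W_k(\zeta):=2^km_n\,(\Phi/\Phi')(x+n+k+\zeta/m_n),\qquad k\ge0.
\]
Let $R$ be a large constant, and fix $n$ so large that $m_n\ge R$ and $|W_0-1|\le1/8$ for
$|\zeta|\le R$. Lemma~\ref{L:crude} shows that $|W_k|\le C$ on $[-R,R]$, with $C$
independent of $k$ and $R$. By \eqref{delay}, the difference $\Delta:=W_{k+1}-W_k$
satisfies
\begin{equation}\label{relax}
\Delta'=-2^{k+1}\Delta/W_k-W_k'.
\end{equation}

Let $d_k:=2^{-k/2}R/8$, $r_0:=R$, and $r_{k+1}:=r_k-d_k$, so that $r_k>R/2$ for all~$k$.
We show by induction that $W_k$ is holomorphic with $|W_k-1|\le1/4$ in the square
$\Sigma_k:=\{|\Re\zeta|+|\Im\zeta|<r_k\}$. If this holds for $k$, then $\Phi\ne0$ at the
corresponding points, so $W_{k+1}$ is holomorphic in $\Sigma_k$ by \eqref{delay}. Join the
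real point $-(r_k+r_{k+1})/2$ to $\zeta\in\Sigma_{k+1}$ by a segment. It has length at
least $d_k/2$ and direction $e^{i\vartheta}$ with $|\vartheta|\le\pi/4$. On it,
$\Re(e^{i\vartheta}/W_k)\ge1/3$, and $|W_k'|\le1/d_k$ by Cauchy's estimate. Integrating
\eqref{relax} along the segment gives
\[
|\Delta(\zeta)|\le Ce^{-2^kd_k/3}+\frac{3}{2^{k+1}d_k}\le\frac{C2^{-k/2}}{R}.
\]
If $R$ is large, these bounds sum to less than $1/8$, which closes the induction. Hence
$\Phi(z+n+k)\ne0$ for $|z-x|<R/(4m_n)$ and all $k\ge0$.
\end{proof}

\begin{lemma}\label{L:theta}
There is a function $\Theta$, holomorphic in a strip $|\Im z|<\delta$, such that
$\Theta(z+1)=2\Theta(z)$, the functions $\Theta,\Theta',\Theta''$ are positive on~$\RR$, and
\begin{equation}\label{Lasy}
L(z)=\Theta(z)+\log\bigl(4\Theta'(z)\bigr)+o(1)
\end{equation}
uniformly in the strip as $\Re z\to\infty$.
\end{lemma}

\begin{proof}
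We shrink $\delta$ as needed. By Lemma~\ref{L:zerofree}, $L$ is holomorphic in a
half-strip, where $\Re L(z)\le L(\Re z)\le C2^{\Re z}$. By the Borel--Carath\'eodory
inequality, $|L(z)|\le C2^{\Re z}$. For real $z$, \eqref{delay} reads
\begin{equation}\label{Leq}
L(z)=\tfrac12L(z+1)+\tfrac12\log L'(z+1).
\end{equation}
By this and Lemma~\ref{L:crude}, $\Theta(z):=\lim_n2^{-n}L(z+n)$ exists for real $z$, and
hence in the strip by Vitali's theorem. Positivity follows from Lemma~\ref{L:crude}. In a
narrow strip $\Re\Theta'(z)\ge c2^{\Re z}$ and $L'\sim\Theta'$, so \eqref{Leq} holds there
for large $\Re z$. Iterating it gives
\[
L(z)=\Theta(z)+\sum_{k\ge1}2^{-k}\log L'(z+k).
\]
Finally, $\log L'(z+k)=\log\Theta'(z)+k\ln2+o(1)$ uniformly in $k$, and
$\sum k2^{-k}=2$.
\end{proof}

\begin{lemma}\label{L:nonconst}
The periodic function $2^{-x}\Theta(x)$ is not constant.
\end{lemma}

\begin{proof}
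Suppose that $\Theta(z)=p2^z$. Use $\theta:=p2^z$ as the variable, and write
\begin{equation}\label{rdef}
\Phi(z)=(4\ln2)\,\theta\,e^{\theta+r(\theta)}.
\end{equation}
By \eqref{Lasy}, $r$ is holomorphic with $|r|\le1$ in a sector
$\Omega_1:=\{\theta:|\arg(\theta-R)|<\delta'\}$, where we may take $R\sin\delta'>10$.
Equation \eqref{Leq} becomes $r=\mathcal Tr$, where
\[
\mathcal Tr(\theta):=\tfrac12r(2\theta)+\tfrac12\log\Bigl(1+\frac1{2\theta}+r'(2\theta)\Bigr).
\]
Let $\Omega_2:=\{|\theta|>R\}\supset\Omega_1$. For $j=1,2$ and $\theta\in\Omega_j$, the
disc of radius $10$ about $2\theta$ lies in $\Omega_j$. By Cauchy's estimate,
$\mathcal T$ therefore maps the closed unit ball of bounded holomorphic functions on
$\Omega_j$ into itself, with Lipschitz constant at most
$\frac12+\frac12\cdot\frac54\cdot\frac1{10}<1$. So it has exactly one fixed point in each
ball, and the fixed point on $\Omega_2$ must restrict to $r$ on~$\Omega_1$.

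Thus $r$ extends to a single-valued function on $\Omega_2$, and \eqref{rdef} holds
throughout a right half-plane. This makes $\Phi$ periodic with period $2\pi i/\ln2$. But
$H>0$, so $|\Phi(x+iy)|<\Phi(x)$ for $y\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:left}]
For $t>0$, define $x$ by $\Theta'(x)=t$, and put
\[
\Lambda(t):=2t\ln t+\Theta(x)-xt.
\]
Doubling $t$ adds $1$ to $x$, which gives the identity in \eqref{scaling}. Also
$\Lambda'(t)=2\ln t+2-x$ and $\Lambda''(t)=2/t-1/\Theta''(x)<2/t$. If
$\Lambda(t)/t-\alpha\ln t$ were constant, then so would be $x-\log_2t$, contrary to
Lemma~\ref{L:nonconst}.

Let $T$ have density $p_x$. By \eqref{Lasy} and Taylor's formula, the mgf of
$(T-t)/\sqrt{\Theta''(x)}$ tends to $e^{s^2/2}$ as $x\to\infty$. The densities are
log-concave by Lemma~\ref{L:lc}, and log-concave densities that converge weakly to a
continuous density converge uniformly \cite[Proposition~2]{CS}. Hence
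$p_x(t)\sim(2\pi\Theta''(x))^{-1/2}$. Since $\Phi(x)\sim4te^{\Theta(x)}$, this is
\eqref{psileft}.

It remains to prove that $\Lambda''>0$. The functions $t\Lambda''(t)$ and
$t^2\Lambda'''(t)$ are invariant under $t\mapsto2t$. So \eqref{psileft} gives, uniformly
for bounded real $s$,
\begin{equation}\label{clt}
\frac{\psi(-t-s\sqrt t)}{\psi(-t)}\,e^{-s\sqrt t\,\Lambda'(t)}
=\exp\bigl[\tfrac12s^2\,t\Lambda''(t)+o(1)\bigr].
\end{equation}
The left side is the mgf of $\sqrt t\,(-Y-\Lambda'(t))$ under the law tilted by $-t$.
Along $t=2^nt_0$, this variable therefore has a normal limit with variance
$t_0\Lambda''(t_0)\ge0$. By \eqref{leftdom}, the characteristic function of the limit is at
most $e^{-cs^2}$, so the variance is positive.
\end{proof}

\section{The limiting Quicksort density $f$ and its derivatives}\label{S:density}

Let $I(x):=\sup_{t>0}\,[xt-\Lambda(t)]$. By \eqref{scaling}, $\Lambda'$ is an increasing
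bijection from $(0,\infty)$ onto~$\RR$. Its inverse is $I'$, and $I(x+\ell)=2I(x)$. Hence
$Q(x):=e^{-x/\alpha}I(x)$ is real-analytic with period~$\ell$, and each of $I$, $I'$, $I''$,
and $2I''-I'$ is positive and $\asymp e^{x/\alpha}$. If $Q$ were constant, then
$\Lambda(t)/t-\alpha\ln t$ would be constant too. So $Q$ is not constant.

\begin{theorem}\label{T:main}
For every integer $k\ge0$, the relations \eqref{right} and \eqref{left} hold as
$x\to\infty$. Moreover, $(\ln f)''(x)\sim-1/x$ and $(\ln f)''(-x)\sim-I''(x)$.
\end{theorem}

\begin{proof}
For the right tail take $(t,m,\sigma^2):=(w,x,x)$. For the left tail take
$(t,m,\sigma^2):=(-I'(x),-x,1/I''(x))$. In both cases $|t|\sigma\to\infty$. The density
\[
q(y):=\sigma e^{t(m+\sigma y)}f(m+\sigma y)/\psi(t)
\]
has characteristic function $\chi(s)=e^{-ism/\sigma}\psi(t+is/\sigma)/\psi(t)$. We have
$\chi(s)\to e^{-s^2/2}$ for each $s$, by \eqref{psiright} and Taylor's formula on the
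right, and by \eqref{clt} on the left. To see that the convergence also holds in
$L^1(|s|^j\,ds)$ for every $j\ge0$, put $\tau=s/\sigma$ and consider three ranges.

On the right, \eqref{rightdom} gives $|\chi|\le Ce^{-cs^2}$ for $|\tau|\le1/2$, and
$|\chi|\le\exp(-e^{t/3})$ for $1/2\le|\tau|\le e^{3t}$. For larger $|\tau|$, \eqref{far}
gives $|\chi|\le Ce^{-c|\tau|}$, because $\ln\psi(2t)=O(e^{2t})$ and $\psi\ge1$.

On the left, \eqref{leftdom} gives $|\chi|\le e^{-cs^2}$ for $|\tau|\le|t|$, and
$|\chi|\le e^{-c|t|}$ for $|t|\le|\tau|\le t^2$. For larger $|\tau|$, \eqref{far} again
gives $|\chi|\le Ce^{-c|\tau|}$, because $\ln\psi(2t)=O(|t|\ln|t|)$.

In each case dominated convergence applies in the first range, and the other two ranges
contribute $o(1)$. By Fourier inversion, each derivative of $q$ converges to the
corresponding derivative of the standard normal density. Now differentiate
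$f(m+u)=\sigma^{-1}\psi(t)e^{-t(m+u)}q(u/\sigma)$ at $u=0$. Since $|t|\sigma\to\infty$, we
obtain
\[
f^{(k)}(m)\sim(-t)^k\,\frac{\psi(t)e^{-tm}}{\sigma\sqrt{2\pi}},\qquad
(\ln f)''(m)\sim-\sigma^{-2}.
\]
Substituting \eqref{psiright} and \eqref{psileft} completes the proof.
\end{proof}

\begin{corollary}\label{C:main}
The density $f$ is strictly log-concave outside a bounded interval, and each $f^{(k)}$ has
finitely many real zeros. As $x\to\infty$,
\[
1-F(x)\sim f(x)/w,\qquad F(-x)\sim f(-x)/I'(x).
\]
\end{corollary}

\begin{proof}
The first two claims follow from Theorem~\ref{T:main}, since $f$ is real-analytic by
\eqref{expdecay}. For the last, use l'H\^opital's rule and the cases $k=0,1$.
\end{proof}

\section{Singularities of the density $f$}\label{S:sing}

Let $\eta:=-\limsup_{t\to\infty}t^{-1}\ln|\phi(t)|$, which is positive by \eqref{expdecay}.
Fourier inversion shows that $f$ is holomorphic in $|\Im z|<\eta$ and bounded in every
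narrower strip. This alone says nothing about singularities: the Gumbel density is entire,
although its characteristic function decays only exponentially.

\begin{theorem}\label{T:strip}
{\rm(a)} We have $0<\eta<\pi\alpha/2=0.875\ldots$.

{\rm(b)} Every closed segment of length $12$ on either of the lines $\Im z=\pm\eta$
contains a singular point of~$f$. In particular, $f$ is holomorphic in no wider strip.
\end{theorem}

\begin{proof}[Proof of {\rm(a)}]
Suppose that $\eta\ge\pi\alpha/2$. Then $G(\zeta):=f(-\alpha\log\zeta)$ is holomorphic for
$\Re\zeta>0$ and bounded in each sector $|\arg\zeta|\le\vartheta_1<\pi/2$. By \eqref{left},
$r^{-1}\ln G(r)=-Q(\alpha\ln r)+o(1)$ as $r\to\infty$. Put $q:=\min Q$. The indicator
$\limsup_rr^{-1}\ln|G(re^{i\vartheta})|$ is nonpositive and equals $-q$ at $\vartheta=0$.
By trigonometric convexity \cite[Lecture~8]{Levin}, on letting $\vartheta_1\to\pi/2$, it is
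at most $-q\cos\vartheta$, and this bound holds uniformly in closed subsectors.

So the subharmonic functions $u_n(\zeta):=2^{-n}\ln|G(2^n\zeta)|+q\Re\zeta$ are at most
$o(1)$, uniformly on compact subsets of $\Re\zeta>0$. On the positive axis they converge
locally uniformly to $r[q-Q(\alpha\ln r)]$, which is negative on some interval because $Q$
is not constant. The two-constants theorem then gives $\limsup u_n(r)<0$ for every $r>0$.
This is false where $Q(\alpha\ln r)=q$.
\end{proof}

For (b) we need two lemmas. Put $h:=\pi-\eta$, so that $2.2<h<\pi$, and let
\[
K(\zeta):=\int_0^\infty e^{\zeta t-2t\ln t}\,dt,\qquad K_1(\zeta):=K(\zeta)-K(\zeta-4\pi i).
\]
These functions are entire, and $\Phi(z)=\EE K(z-Y)$. Therefore
\begin{equation}\label{split}
\Phi(z)=\Phi(z-4\pi i)+\int_{\RR}f(x)K_1(z-x)\,dx.
\end{equation}

\begin{lemma}\label{L:K}
{\rm(i)} For $\Im z>h$,
\begin{equation}\label{rot}
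\Phi(z)=i\int_0^\infty\phi(-\tau)\,e^{\pi\tau-2i\tau\ln\tau}e^{iz\tau}\,d\tau.
\end{equation}
Hence $\Phi$ is bounded on $|\Im z|\ge h+y$ for each $y>0$, and $\Phi(z+n)\sim-1/n$ as
$n\to\infty$ for fixed $z$ with $\Im z>\pi$.

{\rm(ii)} We have $|K_1(\zeta)|\le C\exp(e^{\Re\zeta/2})$ for all $\zeta$. If
$v:=\Im\zeta-\pi\in(0,\pi]$, then
\begin{equation}\label{Kbd}
|K_1(\zeta)|\le Cv^{-1}\exp\bigl(-c_1v\,e^{\Re\zeta/2}\bigr),\qquad c_1:=1/(\pi e).
\end{equation}
\end{lemma}

\begin{proof}
(i) If $\Im\zeta>\pi$, the integrand of $K(\zeta)$ decays exponentially, uniformly for
$0\le\arg t\le\pi/2$. We may thus rotate the path to $t=i\tau$. Taking expectations gives
\eqref{rot} for $\Im z>\pi$, and analytic continuation extends it. Boundedness follows,
using $\Phi(\bar z)=\overline{\Phi(z)}$. The last claim follows from one integration by
parts and the Riemann--Lebesgue lemma.

(ii) For the first bound, use
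$K(x)\le2\max_te^{(x+1/2)t-2t\ln t}=2\exp(2e^{x/2-3/4})$ for real~$x$. For the second, we
use Zolotarev's representation of the totally skewed $1$-stable (Landau) density
\cite[Section~2.2]{Zol}:
\[
\int_0^\infty e^{-xu-u\ln u}\sin(\pi u)\,du
=\int_0^\pi a(\theta)e^{-x}\exp\bigl(-a(\theta)e^{-x}\bigr)\,d\theta,
\]
where $a(\theta):=(\theta/\sin\theta)e^{-\theta\cot\theta}\ge1/e$. By analytic continuation
this holds for $|\Im x|<\pi/2$. Substituting $u=2t$ shows that $K_1(\zeta)$ is $i$ times
the left side at $x=\pi i-\zeta/2-\ln2$. There $|e^{-x}|=2e^{\Re\zeta/2}$ and
$\cos(\Im x)=\sin(v/2)\ge v/\pi$. Now \eqref{Kbd} follows from $se^{-s}\le e^{-s/2}$.
\end{proof}

The next lemma says that a slowly growing approximate solution of \eqref{delay} that is
close to $\Phi$ somewhere must be close to $\Phi$ everywhere.

\begin{lemma}\label{L:rigid}
Let $\Omega$ be an open rectangle such that $\Omega':=\Omega\cap\{\Im z>\pi\}$ is nonempty,
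and let $\eps_n:=\exp(-ce^{n/2})$. Suppose that $\Phi(\cdot+n)=P_n+S_n$ with $P_n$
holomorphic in~$\Omega$, and put $E_n:=P_{n+1}'-P_n^2$. Assume that, for large $n$,
\[
|P_n|\le\exp(Ce^{n/2})\ \text{ and }\ |E_n|\le\eps_n^2\ \text{ in }\Omega,\qquad
|S_n|\le\eps_n\ \text{ in }\Omega'.
\]
Then $\Phi(z+n)=O(1/n)$ uniformly on compact subsets of $\Omega$.
\end{lemma}

\begin{proof}
Let $\Omega_0$ be any open rectangle that meets $\Omega'$ and has closure in $\Omega$. Let
$B_0\subset\Omega_0$ be a disc with closure in $\Omega'$. For a small $d>0$, let
$\Omega_k\subset\Omega$ and $B_k\subset\Omega'$ be their open
$d(1-2^{-k})$-neighborhoods. By Cauchy's estimate, differentiation costs a factor at most
$C2^k$ in passing from the supremum over $\Omega_{k+1}$ to that over $\Omega_k$, and
likewise for the discs.

We first show that $nP_n\to-1$ locally uniformly in $\Omega$. For fixed large $n$, put
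$M_k:=\max(1,\sup_{\Omega_k}|P_{n+k}|)$. Then $M_k^2\le C2^kM_{k+1}$, so
$\ln M_0\le C+2^{-k}\ln M_k$ for all $k$. The last term tends to $0$, because
$e^{1/2}<2$. Hence the $P_n$ are locally bounded. By Lemma~\ref{L:K}(i),
$P_n(z_0)\sim-1/n$ for $z_0\in\Omega'$, so $\mu_n:=\sup_{\Omega_0}|P_n|\to0$ by Vitali's
theorem. Fixing $z_0\in B_0$ and integrating $P_{n+1}'$, we get
\[
\sup_{\Omega_0}|P_{n+1}-P_{n+1}(z_0)|\le C(\mu_n^2+\eps_n^2).
\]
This gives $\mu_{n+1}\le\frac12\mu_n+O(1/n)$, hence $\mu_n=O(1/n)$, and then
$nP_n\to-1$ on~$\Omega_0$.

Now we solve \eqref{delay} backwards. Define
\[
\mathcal G_nv:=P_n\Bigl(\sqrt{1+(v'+E_n)/P_n^2}-1\Bigr).
\]
Note that $\eps_{n+1}=\eps_n^{\sqrt e}$. So, for large $n$, $\mathcal G_n$ maps holomorphic
functions bounded by $\eps_{n+1}$ on $\Omega_{n+1}$ to holomorphic functions bounded by
$\eps_n$ on $\Omega_n$, with Lipschitz constant at most $Cn2^n\le3^n$. The same is true
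with $B_n$ in place of $\Omega_n$. By \eqref{delay},
$(P_n+S_n)^2=P_n^2+S_{n+1}'+E_n$, so $S_n=\mathcal G_nS_{n+1}$ on $B_n$. The functions
$v_m:=\mathcal G_n\cdots\mathcal G_{m-1}0$ are thus bounded by $\eps_n$ on $\Omega_n$, while
on $B_n$ they satisfy
\[
|v_m-S_n|\le3^{m^2}\eps_m\to0\qquad\text{as }m\to\infty.
\]
By Vitali's theorem, $|S_n|\le\eps_n$ on all of $\Omega_n$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:strip}{\rm(b)}]
By symmetry it suffices to treat the lower line. Suppose that $f$ continues
holomorphically across the segment $[x_0-12,x_0]-i\eta$. Then, for some
$0<\delta<\eta$, it continues to a neighborhood of the rectangle between this segment and
its translate by $-i\delta$. Put
\[
\xi:=x_0-i(\eta+\delta),\qquad y:=e^{-6}\delta,\qquad T:=e^{(\Re z-x_0)/2}.
\]
The following $O$-estimates are for $\Re z\ge0$, with constants depending on $x_0$
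and~$\delta$. Define the entire functions
\[
S(z):=\Bigl(\int_{-\infty}^{x_0}+\int_{x_0}^{\xi}\Bigr)f(x)K_1(z-x)\,dx,\qquad P:=\Phi-S.
\]
By \eqref{split}, $P(z)$ is $\Phi(z-4\pi i)$ plus an integral over a path on which
$\Re x\ge x_0$. So Lemma~\ref{L:K} gives $P(z)=O(e^T)$ for $0\le\Im z\le2\pi$.

To estimate $S$, move its path so that it runs along $\Im x=-(\eta-y)$ until
$\Re x=x_0-12$, then down to $\Im x=-(\eta+\delta)$, and then across to~$\xi$. By
\eqref{Kbd} this is legitimate for $\pi<\Im z<h+2$, and the resulting formula persists for
$h+y<\Im z\le h+2$ by analytic continuation. Let $\Im z\ge h+2y$. On the first two pieces
we have $\Im(z-x)-\pi\ge y$ and $e^{\Re(z-x)/2}\ge e^6T$. On the third we have
$\Im(z-x)-\pi\ge\delta$ and $e^{\Re(z-x)/2}\ge T$. Hence \eqref{Kbd} gives
\[
S(z)=O(e^{-c_1\delta T}),\qquad h+2y\le\Im z\le h+2.
\]

By \eqref{delay},
\[
E(z):=P'(z+1)-P(z)^2=S(z)\bigl(2\Phi(z)-S(z)\bigr)-S'(z+1).
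\]
With Cauchy's estimate, the first expression gives $E=O(e^{2T})$ for $1\le\Im z\le5$, and
the second gives $E=O(e^{-c_1\delta T})$ for $h+3y\le\Im z\le h+\frac32$. Put
$s:=h+3y-\Im z$. The Phragm\'en--Lindel\"of principle in the half-strip $0\le s\le1$
yields
\[
\ln|E(z)|\le T\bigl[5\sin(s/2)-c_1\delta\cos(s/2)\bigr]+O(1),
\]
since the first term on the right is harmonic and the inequality holds on the boundary.
For $0\le s\le5y$ the bracket is at most $(12.5e^{-6}-0.9c_1)\delta<-c_1\delta/2$. Thus $E$
is small even slightly below the height~$h$:
\[
E(z)=O(e^{-c_1\delta T/2}),\qquad h-2y\le\Im z\le h+\tfrac32.
\]

Apply Lemma~\ref{L:rigid} with $P_n:=P(\cdot+n)$ and
$\Omega:=(-1,2)\times(h-2y,h+\frac32)$. Since also $|\Phi(z)|\le C/|\Re z|$ for $\Re z<0$,
we conclude that $\Phi(z)=O(1/(1+|\Re z|))$ in the whole strip $h-y\le\Im z\le h+1$. By
\eqref{delay}, $\Phi'(z)=O((1+|\Re z|)^{-2})$ there. Differentiate \eqref{rot}, invert the
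Fourier transform on $\Im z=h+1$, and shift the line of integration. For $\tau>0$ this
gives
\[
\tau|\phi(\tau)|e^{\pi\tau}
=\frac1{2\pi}\Bigl|\int_{\Im z=h-y}\Phi'(z)e^{-iz\tau}\,dz\Bigr|\le Ce^{(h-y)\tau}.
\]
So $\phi(\tau)=O(e^{-(\eta+y)\tau})$ as $\tau\to\infty$, which contradicts the definition
of~$\eta$.
\end{proof}

\end{document}
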